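\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\G}{\mathbb G}
\newcommand{\W}{\mathbf W}
\newcommand{\f}{\mathcal F}
\newcommand{\et}{\mathrm{et}}
\newcommand{\Zar}{\mathrm{Zar}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{\bf \'Etale motivic cohomology of singular and open schemes over
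algebraically closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a structure theorem for the integral \'etale motivic cohomology of
arbitrary proper schemes over an algebraically closed field, in all degrees
and including the $p$-part. For non-proper schemes the decomposition survives
modulo $p$-primary torsion, and a smooth example shows that it fails for the
$p$-primary torsion. We reduce the remaining question of finite generation in
characteristic $p$ to \'etale Chow groups of smooth projective varieties over
$\bar\F_p$.
\end{abstract}

\section{Introduction}
Let $k$ be an algebraically closed field of characteristic $p\geq 0$, and $X$ a
separated scheme of finite type and dimension $d$ over $k$. For $X$ smooth and
projective and $i\neq 2n$, Geisser \cite[Thm.~1.1]{geisser} decomposed
$H^i_\et(X,\Z(n))$ into a uniquely divisible group and an explicit torsion
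group. We give a structure theorem which requires neither smoothness, nor
projectivity, nor a restriction on the degree.

On a singular scheme, $\Z(n)$ denotes the pull-back of Bloch's complex from
smooth schemes (see Section~2), so that $\Z(0)=\Z$ and $\Z(1)=\G_m[-1]$ on every
$X$. For every prime $l$, including $l=p$, let $b_l^i(n)$ be the dimension of
$H^i_\et(X,\Q_l(n))$, and $\rho_l^i(n)$ the dimension of the subspace spanned by
the image of $H^i_\et(X,\Z(n))$.

\begin{theorem}\label{main}
Let $X$ be proper over $k$, possibly singular or non-reduced. For all $i$ and
$n$ there is an isomorphism
$$H^i_\et(X,\Z(n))\cong D^i(n)\oplus G^i(n)\oplus
\bigoplus_l(\Q_l/\Z_l)^{r_l}\oplus P_c^i(n)$$
with the following properties.
\begin{enumerate}
\item $D^i(n)$ is a $\Q$-vector space, which is zero for $i>n+d$.
\item $G^i(n)$ is countable and injects into its completion, which is a finitely
generated $\hat\Z$-module. Its torsion subgroup is
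$\bigoplus_{l\neq p}\Tor H^i_\et(X,\Z_l)$, and it is a torsion group unless
$2n\leq i\leq n+d$.
\item The numbers $r_l=b_l^{i-1}(n)-\rho_l^{i-1}(n)$ are finite and bounded
independently of $l$. They are zero unless $1\leq i\leq 2d+1$, and $r_p=0$ unless
$n\leq d$ and $n+1\leq i\leq n+d+1$.
\item $P_c^i(n)=\Tor H^i_\et(X,\Z_p(n))$ is the group of $k$-points of a
commutative unipotent algebraic group, and is zero for $i>n+d$. As an abelian
group, it is the direct sum of a finite $p$-group and a finitely generated
torsion $W(k)$-module. (It is omitted if $p=0$.)
\item $G^i(n)$ and the $r_l$ do not change if $k$ is replaced by a larger
algebraically closed field. If $p=0$, then $G^i(n)$ is finitely generated and
$r_l$ does not depend on $l$.
\end{enumerate}
\end{theorem}

Thus $H^i_\et(X,\Z(n))$ is the direct sum of a uniquely divisible group and a
torsion group whenever $i\notin[2n,n+d]$, and this range is optimal. For $n=1$
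the theorem describes all the groups $H^i_\et(X,\G_m)$. For example, the
$p$-primary part of the cohomological Brauer group of any proper scheme is the
sum of finitely many copies of $\Q_p/\Z_p$ and a group of finite exponent. For
smooth and projective $X$ we recover Geisser's theorem, up to one point in degree
$2n+1$ which is explained at the end of Section~2.

One would like $G^i(n)$ to be finitely generated in characteristic $p$ as well.
We prove this only for $d\leq 2$. In general we show that it is governed by the
degree which is excluded in \cite{geisser}:

\begin{theorem}\label{fg}
For $p>0$ the following are equivalent.
\begin{enumerate}
\item[(a)] $G^{2n}(n)$ is finitely generated for all smooth projective varieties
over $\bar\F_p$ and all $n$.
\item[(b)] For every proper scheme $X$ over an algebraically closed field of
characteristic $p$, and all $i$ and $n$, the group $G^i(n)$ is finitely generated
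and $r_l$ is the same for all $l\neq p$.
\end{enumerate}
They hold if, over $\bar\F_p$, numerical equivalence agrees with homological
equivalence for all $l$-adic cohomologies and for crystalline cohomology. The
conclusion of (b) holds unconditionally if $d\leq 2$.
\end{theorem}

For $n>d$, statement (b) says that the Betti numbers of $X$ are independent of
$l$, and that $H^i_\et(X,\Z_l)$ has no torsion for large $l$. The former is a
well-known open problem, see \cite{vddb}.

Finally, we drop properness. The decomposition can then fail only in the
$p$-primary torsion, and there it does fail, even if one allows divisible groups
of infinite corank and arbitrary groups of finite exponent:

\begin{theorem}\label{open}
Let $X$ be separated and of finite type over $k$.
\begin{enumerate}
\item If $p=0$, then $H^i_\et(X,\Z(n))$ is the direct sum of a $\Q$-vector space,
a finitely generated group, and $(\Q/\Z)^r$ with $r$ finite.
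\item If $p>0$, then $H^i_\et(X,\Z(n))$ modulo its $p$-primary torsion is
isomorphic to $D\oplus G\oplus\bigoplus_{l\neq p}(\Q_l/\Z_l)^{r_l}$, where $D$ is
a $\Q$-vector space, the $r_l$ are bounded, and $G$ injects into its completion,
which is a finitely generated $\hat\Z$-module.
\item If $p>0$ and $i\geq n+3$, then there is a smooth quasi-projective variety
$X$ such that $W_r(k)$ is a direct summand of $H^i_\et(X,\Z(n))$ for every
$r\geq1$.
\end{enumerate}
\end{theorem}

The use of weights to prove divisibility goes back to Bloch and to
Colliot-Th\'el\`ene and Raskind \cite{ctr}. Smooth projective varieties were also
treated by Rosenschon and Srinivas \cite{rs}, who used the comparison with
singular cohomology over $\C$. Kahn \cite{kahn} treated smooth open varieties for
$i\notin[n,2n]$, with $p$ inverted, and Colliot-Th\'el\`ene and Schreieder
\cite{cts} proved divisibility results in the Zariski topology. For singular
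schemes, Bragg and Olsson \cite{bo} proved representability results for flat
cohomology with finite coefficients such as $\mu_{p^r}$. Part~4 of
Theorem~\ref{main} requires a bound which is uniform in $r$. We obtain it from
topological cyclic homology, following the idea of Elmanto and Morrow \cite{em}
to study syntomic cohomology through localizing invariants.

\medskip
{\bf Notation:} The weight $n$ is always non-negative. Unless stated otherwise,
schemes over $k$ are separated and of finite type. For an abelian group $A$ we
write ${}_mA$, $A\{l\}$ and $\Tor A$ for the $m$-torsion, the $l$-primary torsion
and the torsion, and $A^\wedge=\lim A/m$. If $p=0$, we put $A\{p\}=0$. Let
$\A=\hat\Z\otimes\Q$. Cohomology with coefficients in $\Z_l(n)$ or $\hat\Z(n)$ is
defined by the derived limit of the complexes $R\Gamma_\et(X,\Z/m(n))$, and
cohomology with coefficients in $\Q_l(n)$ or $\A(n)$ by tensoring this limit with
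$\Q$. Unipotent groups need not be connected.

\section{Proper schemes}
\subsection*{The motivic complex}
Let $\F$ be the prime field of $k$. The lisse motivic cohomology \cite{em} of an
$\F$-algebra $R$ is
$$\Z(n)^{\rm lse}(R)=\hocolim_{A\to R}R\Gamma_\Zar(\Spec A,\Z(n)),$$
where $A$ runs through the smooth $\F$-algebras mapping to $R$. We let $\Z(n)$ be
the associated complex of \'etale sheaves. Since $\Z(n)^{\rm lse}$ commutes with
filtered colimits of rings, this is Bloch's complex on smooth $k$-schemes. Its
cohomology is contravariant for all morphisms of $\F$-schemes. The complex need
not be bounded below. This is harmless because $X$ has finite \'etale
cohomological dimension; in particular
$H^i_\et(X,\Q(n))=H^i_\et(X,\Z(n))\otimes\Q$.

\begin{lemma}\label{coeff}
The complex $\Z(n)$ is acyclic in degrees $>n$, and $\Z(0)\cong\Z$,
$\Z(1)\cong\G_m[-1]$. If $m$ is invertible in $k$, then
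$\Z/m(n)\cong\mu_m^{\otimes n}$. If $p>0$, then $R\Gamma_\et(X,\Z_p(n))$ is the
syntomic cohomology of \cite{bms,ammn}.
\end{lemma}

\proof
The comparison maps are induced by those for smooth algebras, so it suffices to
consider the stalk at a strictly henselian local ring $R$, and in the last case
to work modulo $p$. The stalk is computed by a simplicial resolution
$R_\bullet\to R$ by ind-smooth algebras such that the maps $R_a\to R$ are
henselian surjections \cite[\S1.3]{em}. The $R_a$ are then strictly henselian
local rings, and for them the statements are classical or follow from
\cite{gl1,gl2} and \cite[\S8]{bms}. The right hand sides are computed by the same
resolution: $\mu_m(R_\bullet)$ is constant, $R_\bullet^\times\to R^\times$ is a
resolution, and syntomic cohomology modulo $p$ is left Kan extended from
polynomial algebras \cite[Thm.~5.1]{ammn}.
\endproof

The first part of the next lemma is well known, see for example
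\cite[Prop.~2.1]{kahn2}.

\begin{lemma}\label{alg}
For any $X$, the map $c^i:H^i_\et(X,\Z(n))\to H^i_\et(X,\hat\Z(n))$ has divisible
kernel and torsion free cokernel. Hence
$H^i_\et(X,\Z(n))\cong\ker c^i\oplus\im c^i$, and $\im c^i$ contains all torsion
elements. If $H^{i-1}_\et(X,\Z_l(n))/\Tor$ is finitely generated over $\Z_l$, then
$(\ker c^i)\{l\}$ has corank $b_l^{i-1}(n)-\rho_l^{i-1}(n)$.
\end{lemma}

\proof
The cone $Q$ of $R\Gamma_\et(X,\Z(n))\to R\Gamma_\et(X,\hat\Z(n))$ is acyclic
modulo every $m$, so its cohomology is uniquely divisible. The exact sequences
$$0\to\coker c^{i-1}\to H^{i-1}(Q)\to\ker c^i\to0$$
give the first statements, and also ${}_l(\ker c^i)\cong(\coker c^{i-1})/l$.

Put $N=H^{i-1}_\et(X,\hat\Z(n))$, $I=\im c^{i-1}$ and
$L=H^{i-1}_\et(X,\Z_l(n))/\Tor$, and let $\Lambda\subseteq L$ be the $\Z_l$-span
of the image of $I$. Then $(\coker c^{i-1})/l=(L/\Lambda)/l$, so it remains to
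show that $L/\Lambda$ is torsion free. If $y\in L$ and $ly\in\Lambda$, write
$ly=\bar x+l\lambda$ with $x\in I$ and $\lambda\in\Lambda$. Then $x=lx'+t$ with
$x'\in N$ and $t$ torsion. As $N/I$ is torsion free, $x'$ lies in $I$, and
$y=\bar x'+\lambda\in\Lambda$.
\endproof

\subsection*{The $p$-part}
In the next two propositions $p>0$. If $X$ is smooth, then
$\Z/p^r(n)\cong W_r\Omega^n_{\log}[-n]$ by \cite{gl1}. If $X$ is smooth and
projective, then by \cite[\S1]{milne}
\begin{equation}\label{crys}
H^i_\et(X,\Q_p(n))\cong\big(H^i_{\rm crys}(X/W(k))\otimes\Q\big)^{\varphi=p^n},
\end{equation}
which is finite dimensional. For general $X$ we use two facts about topological
cyclic homology, for which we refer to \cite[\S4]{em}.
\begin{enumerate}
\item[(T1)] The filtration of \cite{bms,ammn} splits naturally after inverting
$p$, because Frobenius acts by $p^n$ on the $n$-th graded piece. Thus
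$R\Gamma_\et(-,\Q_p(n))[2n]$ is a direct summand of the presheaf
$\TC(-)[\frac1p]$.
\item[(T2)] The presheaf $\TC(-)[\frac1p]$ satisfies cdh-descent. Indeed, the
fiber of $K\to\TC$ does so by \cite{lt}, and so does $K[\frac1p]=KH[\frac1p]$.
\end{enumerate}

\begin{proposition}\label{descent}
The group $H^i_\et(X,\Q_p(n))$ vanishes if $i<n$ or $n>d$, and it is finite
dimensional if $X$ is proper. The presheaf $\f=R\Gamma_\et(-,\Q_p(n))$ satisfies
descent for proper hypercoverings.
\end{proposition}

\proof
Let $f:Y\to X$ be finite, locally free and surjective. The functor $f_*$ on
perfect complexes commutes with every base change, and $f_*f^*$ is the tensor
product with $f_*\mathcal O_Y$. The class of $f_*\mathcal O_Y$ differs from its
rank by a nilpotent element, so it is a unit in $K_0(X)\otimes\Q$. Together with
(T1) this shows that
\begin{equation}\label{retract}
f^*:\f\to\f(-\times_XY)\quad\text{has a retraction, as a map of presheaves on
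$X$-schemes.}
\end{equation}

We prove the first sentence by induction on $d$. Each of the three properties is
stable under fibers, extensions and direct summands. By (T1) and (T2), $\f$
satisfies cdh-descent, so we can assume that $X$ is integral. Choose an alteration
$Y\to X$ with $Y$ smooth, and projective if $X$ is proper \cite{dejong}. By
\cite[I, 5.2.2]{rg} there is a blow-up $X'\to X$ with nowhere dense center $Z$
such that the strict transform $Y'\to X'$ is flat, hence finite and locally free.
Write $\f(X,Z)$ for the fiber of $\f(X)\to\f(Z)$, and $Z_Y$ etc.\ for the
preimages of $Z$. By cdh-descent and \eqref{retract},
$$\f(X,Z)\cong\f(X',Z_{X'})\quad\text{is a direct summand of}\quad
\f(Y',Z_{Y'})\cong\f(Y,Z_Y).$$
The claims hold for $Y$, and by induction for $Z$ and $Z_Y$, hence for $X$.

For $f$ as in \eqref{retract}, the presheaf $\f(-\times_XY)$ satisfies \v Cech
descent along $f$, because $Y\times_XY\to Y$ has a section. So its direct summand
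$\f$ does too. By flattening and noetherian induction, every proper surjection is
refined by the composition of a finite locally free surjection and a cdh-covering.
Hence $\f$ is a sheaf for proper surjections. It takes values in complexes without
negative cohomology, so it also satisfies descent for hypercoverings.
\endproof

Let $\mathcal U$ be the category of perfections of commutative unipotent algebraic
groups over $k$. Inside the category of \'etale sheaves on perfect affine
$k$-schemes, it is closed under kernels, cokernels and extensions
\cite[\S2]{berthelot}. Let $\underline H^i_r$ be the sheaf associated to the
presheaf which sends a perfect $k$-algebra $R$ to the $i$-th syntomic cohomology
of $X_R$ with coefficients in $\Z/p^r(n)$. Its value on an algebraically closed
field $K$ is $H^i_\et(X_K,\Z/p^r(n))$.

\begin{proposition}\label{ppart}
Let $X$ be proper. Then $H^i_\et(X,\Z_p(n))\cong\Z_p^b\oplus P_c^i(n)$, where $b$
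is finite and $P_c^i(n)$ is the group of $k$-points of an object of $\mathcal U$.
The sheaves $\underline H^i_r$ lie in $\mathcal U$, and their identity components
are killed by a power of $p$ which does not depend on $r$.
\end{proposition}

\proof
By Proposition~\ref{descent} there is an injection $\Z_p^b\to H^i_\et(X,\Z_p(n))$
with torsion cokernel. Both groups are derived $p$-complete, hence so is the
cokernel. A derived $p$-complete torsion group has finite exponent \cite{bhatt}.
Therefore the torsion subgroup $P_c^i(n)$, which injects into the cokernel, has
finite exponent, and the quotient by it is free of rank $b$.

On smooth $\F_p$-algebras, syntomic cohomology modulo $p$ is, up to a shift, the
fiber of $1-C^{-1}:\Omega^n\to\Omega^n/B^n$. The closed and the exact forms sit in
natural exact sequences
$$0\to Z^j\to\Omega^j\to B^{j+1}\to0,\qquad
0\to B^j\to Z^j\xrightarrow{C}\Omega^j\to0,$$
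with $B^0=0$. By left Kan extension, syntomic cohomology modulo $p^r$ is thus
obtained by finitely many shifts and cones from the presheaves
$R\Gamma(-,\Lambda^jL_{-/\F_p})$, where $L$ is the cotangent complex. For perfect
$R$ we have $L_{R/\F_p}=0$, hence
$$H^a(X_R,\Lambda^jL_{X_R/\F_p})=H^a(X,\Lambda^jL_{X/k})\otimes_kR .$$
The vector space $H^a(X,\Lambda^jL_{X/k})$ is finite dimensional, since $X$ is
proper and $\Lambda^jL_{X/k}$ has coherent cohomology sheaves. So these functors
of $R$ lie in $\mathcal U$, and $\underline H^i_r\in\mathcal U$ follows.

Let $p^e$ kill $P_c^i(n)$ and $P_c^{i+1}(n)$, and consider the sequences
\begin{equation}\label{bock}
0\to H^i_\et(X,\Z_p(n))/p^r\to\underline H^i_r(k)\to{}_{p^r}P_c^{i+1}(n)\to0 .
\end{equation}
For $r\geq e$ they identify $P_c^i(n)$ with the $k$-points of the image of the
Bockstein map $\underline H^{i-1}_r\to\underline H^i_r$. They also show that
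$p^{2e}\underline H^i_r(k)$ is finite for all $r$, so $p^{2e}$ kills the identity
component of $\underline H^i_r$.
\endproof

\subsection*{Change of the base field}
Let $p\geq0$ again, and assume that $X$ is proper or that $p=0$. We put
$$M^i(n)=H^i_\et(X,\hat\Z(n))/P_c^i(n),$$
and define $G^i(n)$ to be the image of $H^i_\et(X,\Z(n))$ in $M^i(n)$.

\begin{proposition}\label{rigid}
The groups $M^i(n)$ and $G^i(n)$ are unchanged by an extension $K/k$ of
algebraically closed fields.
\end{proposition}

\proof
The components of $M^i(n)$ at $l\neq p$ are unchanged by smooth base change. Let
$p>0$, and write $H$ and $H_K$ for $H^i_\et(-,\Z_p(n))$ of $X$ and $X_K$. By
\eqref{bock}, $H=\lim\underline H^i_r(k)$ and $H_K=\lim\underline H^i_r(K)$.
Choose $e$ such that $p^e$ kills $\Tor H_K$ and the identity components of all
$\underline H^i_r$. Then $H\to H_K$ is injective with cokernel killed by $p^e$,
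and by \eqref{bock} it is injective modulo every $p^r$. If $x\in H$ lies in
$pH_K+\Tor H_K$, then $p^ex\in p^{e+1}H_K\cap H=p^{e+1}H$, so $x\in pH+\Tor H$.
Thus $H/\Tor\to H_K/\Tor$ is a map of free modules of the same rank which is
injective modulo $p$, hence an isomorphism.

A class $x\in H^i_\et(X_K,\Z(n))$ comes from a class $\tilde x$ on $X\times T$,
where $T$ is the spectrum of a finitely generated $k$-subalgebra of $K$. (Descend
first to an algebraically closed subfield of finite transcendence degree over $k$,
and then to $T$; in both limits the cohomological dimension is bounded.) Let
$t\in T(k)$. Then $x$ and $(\tilde x_t)_K$ are the pull-backs of $\tilde x$ along
two $K$-points of the connected scheme $T$. They agree modulo any $m$ invertible
in $k$, because the higher direct images of $\mu_m^{\otimes n}$ on $T$ are
constant. Modulo $p^r$, the class $\tilde x$ defines a morphism from the
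perfection of $T$ to $\underline H^i_r$, so the difference of the two pull-backs
lies in the identity component and is killed by $p^e$. Hence $x$ and $\tilde x_t$
have the same image in $M^i(n)$.
\endproof

\begin{proposition}\label{zero}
If $p=0$, then for every $X$ the group $G^i(n)$ is finitely generated, and
$b_l^i(n)$ and $\rho_l^i(n)$ do not depend on $l$.
\end{proposition}

\proof
By Proposition~\ref{rigid} we can assume $k=\C$. The Betti realization
\cite{lecomte} gives a natural map from the motivic complex of a smooth
$\Q$-algebra to the singular cochains on its complex points. By the definition of
$\Z(n)$ and \'etale descent for singular cohomology, it extends to a map
$R\Gamma_\et(X,\Z(n))\to R\Gamma(X(\C),(2\pi\sqrt{-1})^n\Z)$. Modulo $m$ this is
Artin's comparison isomorphism. So $c^i$ factors through the finitely generated
group $B=H^i(X(\C),(2\pi\sqrt{-1})^n\Z)$, and $M^i(n)=B\otimes\hat\Z$. Thus
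$G^i(n)\subseteq B$, and $b_l^i(n)$ and $\rho_l^i(n)$ are the ranks of $B$ and of
$G^i(n)$.
\endproof

\subsection*{Weights}
We recall a fact used in \cite{geisser}. Let $\mathcal Y\to S$ be smooth and
projective, with $S$ integral, normal and of finite type over $\Z$.
\begin{enumerate}
\item[(S)] For $l$ invertible on $S$, the groups
$H^b_\et(\mathcal Y_{\bar s},\Z_l(n))$ are the stalks of a lisse sheaf on $S$. If
$S$ has characteristic $p>0$, the same holds for
$H^b_\et(\mathcal Y_{\bar s},\Q_p(n))$ after shrinking $S$
\cite[II, Thm.~2.1]{gs}.
\end{enumerate}
These sheaves are functorial in $\mathcal Y$, and cycles on $\mathcal Y$ which are
flat over $S$ define sections.

\begin{lemma}\label{frob}
Let $Y$ be the base change to $k$ of a smooth projective scheme over a finitely
generated subfield $k_0$. There is a decomposition $\A=\A_1\times\A_2$ with the
following property. For each $j$ there are $\sigma\in\Aut(k/k_0)$ and pairwise
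coprime polynomials $\Phi_b\in\Q[T]$ such that $\Phi_b(\sigma)$ kills
$H^b_\et(Y,\A_j(n))$, and $\Phi_b(1)\neq0$ for $b\neq2n$.
\end{lemma}

\proof
By Proposition~\ref{rigid} we can assume $k=\bar k_0$. Choose a model
$\mathcal Y\to S$ as in (S) and a closed point $s$, of residue characteristic
$l_0$. Let $\A_2=\Q_{l_0}$, and let $\A_1$ be the complementary factor. Let
$\sigma$ lift the geometric Frobenius at $s$, and let $\Phi_b$ be its
characteristic polynomial on $H^b_\et(Y,\Q_l(n))$ for $l\neq l_0$. By Deligne
\cite{deligne}, $\Phi_b$ is rational and independent of $l$, and its roots have
weight $b-2n$. By Gabber \cite{gabber}, $H^b_\et(Y,\Z_l(n))$ is torsion free for
almost all $l$, so $H^b_\et(Y,\A_1(n))$ injects into
$\prod_{l\neq l_0}H^b_\et(Y,\Q_l(n))$. This settles $j=1$. For $j=2$ and $p=0$,
use a closed point of another residue characteristic. For $j=2$ and $p>0$, the
same $\sigma$ and $\Phi_b$ work by (S) and \eqref{crys}, since Frobenius has the
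same characteristic polynomial on crystalline and on $l$-adic cohomology
\cite{km}.
\endproof

Let $X$ be proper. By \cite{dejong} there is a proper hypercovering
$X_\bullet\to X$ by smooth projective schemes. Cohomological descent for torsion
sheaves and Proposition~\ref{descent} give a first quadrant spectral sequence
\begin{equation}\label{ss}
E_1^{s,b}=H^b_\et(X_s,\A(n))\Rightarrow H^{s+b}_\et(X,\A(n)).
\end{equation}
Let $\Fil^\bullet$ be the filtration on the abutment, and let
$V^i=G^i(n)\otimes\Q$ be the image of $H^i_\et(X,\Q(n))$ in $H^i_\et(X,\A(n))$.

\begin{proposition}\label{weights}
The spectral sequence \eqref{ss} degenerates at $E_2$. Put $a=i-2n$. Then
$V^i\subseteq\Fil^a$, the map $V^i\to E_2^{a,2n}$ is injective, and every element
of its image is represented by the class of an element of $\CH^n(X_a)_\Q$. In
particular, $V^i=0$ for $i<2n$.
\end{proposition}

\proof
Each differential involves only finitely many $X_s$, and we apply Lemma~\ref{frob}
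to their disjoint union, with $k_0$ a field of definition of the face maps. For
$r\geq2$ the differential $d_r$ commutes with $\sigma$, and its source and target
are killed by coprime polynomials in $\sigma$. So it is zero.

Let $N=\max(i,0)+2$, and let $X_{\leq N}$ be the finite diagram formed by
$X_0,\dots,X_N$ and the face maps. Then
$H^i_\et(X,\A(n))=H^i_\et(X_{\leq N},\A(n))$ as filtered groups, and any
$v\in V^i$ is the image of a class $x\in H^i_\et(X_{\leq N},\Q(n))$. Since $X_s$
is smooth, $H^b_\et(X_s,\Q(n))$ vanishes for $b>2n$ and equals $\CH^n(X_s)_\Q$ for
$b=2n$. The analog of \eqref{ss} for $X_{\leq N}$ and $\Q(n)$ shows that $x$ lies
in $\Fil^a$, and that its class modulo $\Fil^{a+1}$ is represented by a cycle on
$X_a$. The same follows for $v$.

Now suppose $v\in\Fil^{a+1}$. Choose a finitely generated field $k_0$ over which
$X_{\leq N}$ and $x$ are defined, and apply Lemma~\ref{frob}. The component $v_j$
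of $v$ with coefficients in $\A_j$ is fixed by $\sigma$. The graded pieces of
$\Fil^{a+1}$ are subquotients of groups $H^b_\et(X_s,\A(n))$ with $0\leq b<2n$, so
$v_j$ is killed by $\prod_{b<2n}\Phi_b(\sigma)$. Hence it is killed by the
non-zero rational number $\prod_{b<2n}\Phi_b(1)$, and $v=0$.
\endproof

\proof (Theorem~\ref{main}).
For $l\neq p$ we have
$\dim H^i_\et(X,\Z/l)\leq\sum_s\dim H^{i-s}_\et(X_s,\Z/l)$, which is bounded
independently of $l$ by \cite{deligne,gabber}. With Proposition~\ref{ppart} this
gives
$$H^i_\et(X,\hat\Z(n))\cong P_c^i(n)\oplus M^i(n),$$
where $M^i(n)$ is profinite and finitely generated over $\hat\Z$. By
Lemma~\ref{alg}, $\im c^i\cong P_c^i(n)\oplus G^i(n)$, and $\ker c^i$ is the direct
sum of a $\Q$-vector space $D^i(n)$ and of $\bigoplus_l(\Q_l/\Z_l)^{r_l}$, with
$r_l$ as stated. This is the decomposition.

\'Etale sheaves of $\Q$-vector spaces on $X$ have no cohomology above degree $d$.
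By Lemma~\ref{coeff}, $H^i_\et(X,\Q(n))=0$ for $i>n+d$, which proves 1.

The quotient $M^i(n)/G^i(n)$ is torsion free. So $G^i(n)$ has the same torsion as
$M^i(n)$, and $G^i(n)/l\subseteq M^i(n)/l$ has bounded dimension. Being a subgroup
of a profinite group, $G^i(n)$ injects into its completion. It is torsion for
$i>n+d$ by the above, and for $i<2n$ by Proposition~\ref{weights}. To see that it
is countable, we can assume by Proposition~\ref{rigid} that $k$ is countable, and
then $H^i_\et(X,\Z(n))$ itself is countable. This proves 2.

The $l$-cohomological dimension of $X$ is at most $2d$, and at most $d$ for $l=p$
(SGA~4, X). By Lemma~\ref{coeff}, $H^i_\et(X,\Z/p(n))=0$ for $i>n+d$, hence
$H^i_\et(X,\Z_p(n))=0$ in this range. Together with Proposition~\ref{descent} this
gives the vanishing statements in 3 and 4.

The group $P=P_c^i(n)$ has finite exponent, so it is a direct sum of cyclic groups.
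The multiplicity of $\Z/p^j$ is the $\F_p$-dimension of
$({}_pP\cap p^{j-1}P)/({}_pP\cap p^jP)$. This is the group of $k$-points of an
object of $\mathcal U$, so the multiplicity is finite or equal to the cardinality
of $k$. In the second case these summands form a group isomorphic to $W_j(k)$.
This proves 4, and 5 follows from Propositions~\ref{rigid} and~\ref{zero}.
\endproof

\subsubsection*{Remarks}
\begin{enumerate}
\item Let $X$ be smooth and projective. Then $\Tor G^i(n)$ is finite by
\cite{gabber}, and $V^i=0$ for $i\neq2n$. So $G^i(n)$ is finite for $i\neq2n$, and
for $i\neq2n+1$ and $l\neq p$ the number $r_l$ is the Betti number $b_{i-1}$. This
is the decomposition of \cite[Thm.~1.1]{geisser}. In degree $2n$ the same
description holds, with the additional torsion free summand $G^{2n}(n)/\Tor$.
\item In loc.\ cit., $r_l$ is stated to be independent of $l\neq p$ for $i=2n+1$
as well. By Theorem~\ref{main}, this means that the dimension of the span of the
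algebraic cycles in $H^{2n}_\et(X,\Q_l(n))$ is independent of $l$. For $p>0$ we
were unable to deduce this from the proof given there. We do not use it, and obtain
it only in the situations of Theorem~\ref{fg}.
\end{enumerate}

\subsubsection*{Examples}
\begin{enumerate}
\item The range in part 2 of the theorem is optimal. Let $2n\leq i\leq n+d$, let
$C$ be a nodal cubic, and put
$X=\mathbb P^n\times C^{i-2n}\times\mathbb P^{n+d-i}$. The product of the class of
a point of $\mathbb P^n$ with the generators of the groups $H^1_\et(C,\Z)\cong\Z$
is non-zero in $H^i_\et(X,\Q_l(n))$ by the K\"unneth formula. So $G^i(n)$ is not
torsion.
\item In contrast to the smooth case, $P_c^i(n)$ can be non-zero for $i\leq n$ and
for $n>d$. For $X=\Spec k[t]/t^2$ we have $H^1_\et(X,\Z(1))=k^\times\oplus k$, and
$P_c^1(1)=k$.
\end{enumerate}

\section{Finite generation}
In this section $p>0$ and $X$ is proper. Write $\A=\A'\times\Q_p$. The letter
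$\kappa$ denotes the residue field of $\A$ at an arbitrary prime ideal. We use two
facts on a map of finitely generated projective modules over the reduced ring
$\A$. If its rank over $\kappa$ is locally constant on $\Spec\A$, then its cokernel
is projective. If it is injective over every $\kappa$, then it is split injective.

\begin{lemma}\label{lattice}
Assume that $H^i_\et(X,\A'(n))$ is projective of constant rank over $\A'$. Then
$\Tor G^i(n)$ is finite. The group $G^i(n)$ is finitely generated if and only if
$$V^i\otimes_\Q\kappa\to H^i_\et(X,\A(n))\otimes_\A\kappa$$
is injective for every $\kappa$. In this case $\rho_l^i(n)=\dim V^i$ for all $l$.
\end{lemma}

\proof
A projective $\A'$-module injects into the product of its $\Q_l$-components. Hence
$(\prod_{l\neq p}\Tor H^i_\et(X,\Z_l(n)))\otimes\Q=0$, and almost all factors
vanish. Thus $\Tor G^i(n)$ is finite, and $\bar M=M^i(n)/\Tor$ is a finitely
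generated projective $\hat\Z$-module. Let $\bar G=G^i(n)/\Tor$; the maps
$\bar G/l\to\bar M/l$ are injective. If $\bar G$ is finitely generated, it follows
that $\bar G\otimes\hat\Z\to\bar M$ is split injective, which gives the condition.

Conversely, the condition implies that $V^i$ is finite dimensional, and that
$V^i\otimes\A\to\bar M\otimes\Q$ has a retraction $\pi$. Choose a lattice
$\Lambda\subseteq V^i$ with $\pi(\bar M)\subseteq\Lambda\otimes\hat\Z$. Then
$\bar G\subseteq V^i\cap(\Lambda\otimes\hat\Z)=\Lambda$. The last statement is the
case $\kappa=\Q_l$.
\endproof

For smooth projective $Y$, the modules $H^b_\et(Y,\A'(n))$ are free by
\cite{deligne,gabber}. So the lemma applies to $Y$, and for every residue field
$\kappa$ of $\A'$ the theory $H^*_\et(-,\A')\otimes\kappa$ has a K\"unneth
formula, Poincar\'e duality and cycle classes. The idea of detecting ranks by
exterior powers in the next proof is due to van Dobben de Bruyn \cite{vddb}.

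\begin{lemma}\label{ranks}
Assume (a) of Theorem~\ref{fg}. Let
$u:H^b_\et(Y',\A(n))\to H^b_\et(Y,\A(n))$ be an integral linear combination of
pull-backs along morphisms of smooth projective $k$-schemes.
\begin{enumerate}
\item The rank of $u\otimes\kappa$ is the same for all residue fields of $\A'$.
\item If $b=2n$ and $z_1,\dots,z_m\in\CH^n(Y)_\Q$, then there is a subspace
$N\subseteq\Q^m$ such that, for every residue field $\kappa$ of $\A$, the kernel
of $(z_1,\dots,z_m):\kappa^m\to\coker(u\otimes\kappa)$ is $N\otimes\kappa$.
\end{enumerate}
\end{lemma}

\proof
By spreading out and (S), we can assume $k=\bar\F_p$. Let $H$ be one of the
theories $H^*_\et(-,\A')\otimes\kappa$, or rational crystalline cohomology, and
let $K$ be its field of coefficients. By the Dieudonn\'e--Manin classification, the
functor $E\mapsto E^{\varphi=p^n}$ on $F$-isocrystals is exact, and
$E^{\varphi=p^n}\otimes_{\Q_p}W(k)[\frac1p]\to E$ is injective. In view of
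\eqref{crys}, it therefore suffices to prove both statements uniformly for all
$H$. Moreover, (a) and Lemma~\ref{lattice} give:
\begin{enumerate}
\item[$(*)$] The $K$-linear relations among the classes in $H$ of finitely many
cycles on a smooth projective scheme are spanned by a space of $\Q$-linear
relations which does not depend on $H$.
\end{enumerate}

The K\"unneth projectors are polynomials in Frobenius with rational coefficients
\cite{km}, and the same polynomials work for all $H$. So $u$, extended by zero in
the other degrees, is induced by a cycle independent of $H$. The same is true for
the antisymmetrization $\Lambda^tu$ of $u^{\otimes t}$: the cycle on
$(Y')^t\times Y^t$ is obtained by antisymmetrizing if $b$ is even, and by
symmetrizing if $b$ is odd. Since the rank of $u$ is the largest $t$ with
$\Lambda^tu\neq0$, it is independent of $H$ by $(*)$.

Let $t$ be this rank, and let $b=2n$. An element $\sum c_jz_j$, with $c_j\in K$,
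lies in the image of $u$ if and only if $\sum c_j(z_j\wedge\Lambda^tu)=0$. The maps
$z_j\wedge\Lambda^tu$ are induced by cycles on $(Y')^t\times Y^{t+1}$ which do not
depend on $H$, and we conclude by $(*)$.
\endproof

\proof (Theorem~\ref{fg}).
Clearly (b) implies (a). Assume (a), and apply Lemma~\ref{ranks} to the
differentials $d_1$ of \eqref{ss}. Their cokernels are projective, and the
$\A'$-parts of the $E_2$-terms are projective of constant rank. By degeneration,
$H^i_\et(X,\A'(n))$ is projective of constant rank, and the steps of
$\Fil^\bullet$ are direct summands. In particular, $b_l^i(n)$ is independent of
$l\neq p$.

Let $v_1,\dots,v_m\in V^i$ be linearly independent over $\Q$, and $a=i-2n$. By
Proposition~\ref{weights}, their images in
$$E_2^{a,2n}\subseteq Q:=\coker(d_1:E_1^{a-1,2n}\to E_1^{a,2n})$$
are linearly independent over $\Q$, and are represented by cycles
$z_1,\dots,z_m$. An element of the space $N$ of Lemma~\ref{ranks} maps to zero in
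$Q\otimes\kappa$ for all $\kappa$, hence in the projective module $Q$. So $N=0$,
and the $v_j$ are linearly independent in $Q\otimes\kappa$. They are then also
independent in $\Fil^a\otimes\kappa\subseteq H^i_\et(X,\A(n))\otimes\kappa$. By
Lemma~\ref{lattice}, $G^i(n)$ is finitely generated and $\rho_l^i(n)$ is
independent of $l$. This proves (b).

Suppose that numerical and homological equivalence agree on a smooth projective
variety, for all the theories in question. Then $V^{2n}$ is the space of cycles
modulo numerical equivalence. Intersecting with a dual basis of cycles shows that a
basis of $V^{2n}$ stays independent over every $\kappa$. By Lemma~\ref{lattice},
$G^{2n}(n)$ is finitely generated.

Finally let $d\leq2$. Since resolution of singularities holds in these dimensions,
the construction of cubical hyperresolutions \cite[Exp.~I]{gnpp} gives a
semi-simplicial resolution $X_\bullet\to X$ with $X_s$ smooth and projective of
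dimension at most $2-s$. It yields a spectral sequence \eqref{ss} by cdh-descent,
and the proof of Proposition~\ref{weights} applies to it. It remains to verify the
conclusions of Lemma~\ref{ranks} for $d_1:E_1^{s-1,b}\to E_1^{s,b}$ whenever the
target is non-zero.

For $s=0$ the map is zero, and the claim holds because numerical and homological
equivalence agree in dimension at most two. For $b=0$ the map is defined over
$\Q$. For $(s,b)=(1,1)$ it is induced by a homomorphism of Picard varieties, and
its rank over $\A'$ is twice the dimension of the image. For $(s,b)=(1,2)$ its
image is the annihilator of the relations among the homology classes in $X_0$ of
the one-dimensional components of $X_1$. These relations are spanned by the
numerical ones, which are rational and independent of the theory.
\endproof

\section{Open schemes}
Part 1 of Theorem~\ref{open} follows from Lemma~\ref{alg} and
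Proposition~\ref{zero}. From now on $p>0$.

\subsection*{The quotient by the $p$-primary torsion}
\proof (Theorem~\ref{open}, part 2).
Let $N$ be $H^i_\et(X,\Z(n))$ modulo its $p$-primary torsion. It suffices to show
that ${}_lN$ and $N/l$ have finite dimension, bounded independently of $l$. Indeed,
if all ${}_mN$ are finite, then the kernel of $N\to N^\wedge$ is divisible, hence a
direct summand, and we can take for $G$ the image.

By \cite{dejong} there is a proper hypercovering $X_\bullet\to X$ with an open
embedding $X_\bullet\subseteq\bar X_\bullet$, where the $\bar X_s$ are smooth and
projective and the boundaries are strict normal crossing divisors. Descent, the
Gysin sequences and \cite{deligne,gabber} bound $\dim H^*_\et(X,\Z/l)$ for
$l\neq p$. It remains to show that $N/p$ is finite.

The group $N/p$ is the $p$-torsion of $H^i_\et(X,\Z(n))\otimes\Q_p/\Z_p$, and the
latter is the image of
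$$H^i_\et(X,\Q(n))\to H^i_\et(X,\Q_p(n))\to H^i_\et(X,\Q_p/\Z_p(n)).$$
So it is enough to show that the image of the first map spans a finite dimensional
$\Q_p$-vector space. Let $\mathcal K_s$ be the complex of \'etale sheaves on
$\bar X_s$ associated to
$$U\mapsto R\Gamma_\Zar(U\times_{\bar X_s}X_s,\Z(n)),$$
and let $K_s=R\Gamma_\et(\bar X_s,\mathcal K_s)$. There are maps
$K_s\to R\Gamma_\et(X_s,\Z(n))$, compatible with the face maps. They are rational
isomorphisms, because rational motivic cohomology satisfies \'etale descent. By the
localization theorem for higher Chow groups, $\mathcal K_s$ is a successive
extension of the complexes $\Z(n-c)[-c]$ on the closed strata of codimension
$c\leq n$ of $\bar X_s$. These strata are smooth and projective, so by
\eqref{crys} the derived $p$-completion of $K_s$ has rationally finite dimensional
cohomology.

Let $K$ be the total complex of $K_0,\dots,K_m$ for some $m>i+1$, and $\hat K$ its
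derived $p$-completion. By Proposition~\ref{descent}, our map factors as
$$H^i_\et(X,\Q(n))\to H^i(K)_\Q\to H^i(\hat K)_\Q\to
H^i_\et(X_{\leq m},\Q_p(n))=H^i_\et(X,\Q_p(n)),$$
and $H^i(\hat K)_\Q$ is finite dimensional.
\endproof

\subsection*{Torsion of unbounded exponent}
Let
$$R=k[x,y,z,u,v,w]/(ux+vy+wz),\qquad X=\Spec R-V(x,y,z).$$
This is a vector bundle of rank two over the complement of the origin in affine
$3$-space, hence a smooth quasi-affine variety. Singh \cite{singh} used the same
hypersurface over $\Z$ to produce $p$-torsion in local cohomology, and the classes
below are Witt vector analogs of his.

\begin{proposition}\label{example}
For every $r\geq1$, the group $W_r(k)$ is a direct summand of $H^3_\et(X,\Z_p)$.
\end{proposition}

\proof
Put $f=v/z$, $g=-w/y$ and $h=-u/(yz)$, so that $f=g+hx$. The localizations of $R$
are
\begin{align*}
R_{xyz}&=k[x^{\pm1},y^{\pm1},z^{\pm1},g,h],&
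R_{yz}&=k[x,y^{\pm1},z^{\pm1},g,h],\\
R_{xy}&=k[x^{\pm1},y^{\pm1},z,g,hz],&
R_{xz}&=k[x^{\pm1},y,z^{\pm1},f,hy].
\end{align*}
Write $\W(A)$ for the Witt vectors of the perfection of $A$. For each of the four
rings, $\W(A)$ is the $p$-adic completion of the free $W(k)$-module on the
Teichm\"uller representatives of the monomials in the displayed generators. The
exponents lie in $\Z[\frac1p]$, and are non-negative for the generators which are
not inverted. Artin--Schreier--Witt theory and the \v Cech complex of the covering
$X=D(x)\cup D(y)\cup D(z)$ give
$$H^3_\et(X,\Z_p)=\W(R_{xyz})\big/\big(J+(F-1)\W(R_{xyz})\big),$$
where $J=\W(R_{yz})+\W(R_{xy})+\W(R_{xz})$.

For $0\leq j\in\Z[\frac1p]$ we have
$$[f^j]=\lim_e\big([g^{1/p^e}]+[(hx)^{1/p^e}]\big)^{jp^e}
=\sum_{0\leq t\leq j}c_{j,t}\,[g^{j-t}h^tx^t],\qquad
c_{j,t}=\lim_e\binom{jp^e}{tp^e},$$
where $t$ runs through $\Z[\frac1p]$. Let $q=p^{r-1}$. Since
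$v_p\binom{p^N}{m}=N-v_p(m)$ for $0<m\leq p^N$, we get
$v_p(c_{q,t})=r-1-v_p(t)$ for $0<t\leq q$. For $0<t<1$ this is at least $r$, with
equality for $t=1/p$. So we can define
$$\xi=p^{-r}\sum_{0<t<1}c_{q,t}\,[g^{q-t}h^tx^{t-1}]\in\W(R_{xyz}).$$
In the equation
$$p^r\xi=[f^q/x]-[g^q/x]-\sum_{1\leq t\leq q}c_{q,t}\,[g^{q-t}h^tx^{t-1}],$$
the three terms on the right lie in $\W(R_{xz})$, $\W(R_{xy})$ and $\W(R_{yz})$,
respectively. Hence $\alpha\mapsto\alpha\xi$ induces a homomorphism
$W_r(k)\to H^3_\et(X,\Z_p)$.

To split it, let $\lambda_0:\W(R_{xyz})\to W_r(k)$ be the coefficient, modulo
$p^r$, of the monomial
$$\mu=g^{q-1/p}h^{1/p}x^{1/p-1}.$$
It vanishes on $\W(R_{yz})$, because the exponent of $x$ in $\mu$ is negative. It
vanishes on $\W(R_{xy})$, because there the exponent of $z$ is at least that of
$h$. For $\W(R_{xz})$, consider $[x^ay^bz^cf^j(hy)^s]$ with $b,j,s\geq0$. The
monomial $\mu$ can occur in its expansion only if $b+s=0$. Then $s=0$, which forces
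$j=q$, and the coefficient is $c_{q,1/p}\equiv0\bmod p^r$. Thus $\lambda_0(J)=0$.

Now put $\lambda=\sum_{e\in\Z}\lambda_0\circ F^e$. The sum is finite on each
element, since modulo $p^r$ an element involves only finitely many monomials. The
map $\lambda$ vanishes on the image of $F-1$, and on $J$ because $FJ=J$. So it is
defined on $H^3_\et(X,\Z_p)$. All monomials of $F^e(\alpha\xi)$ have total degree
$p^eq$ in $g$ and $h$, so only $e=0$ contributes to $\lambda(\alpha\xi)$. We obtain
$\lambda(\alpha\xi)=p^{-r}c_{q,1/p}\,\alpha$, and $p^{-r}c_{q,1/p}$ is a unit.
\endproof

\proof (Theorem~\ref{open}, part 3).
Let $Y$ be smooth, and let $E$ be an ordinary elliptic curve. By proper base
change, $H^j_\et(Y,\Z_p)$ is a direct summand of $H^{j+1}_\et(Y\times E,\Z_p)$.
Next, the cup product with the coordinate of $\G_m$ is a split injection
$$H^j_\et(Y,\Z_p(m))\to H^{j+1}_\et(Y\times\G_m,\Z_p(m+1)).$$
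Indeed, its composition with the Mayer--Vietoris boundary map to
$H^{j+2}_\et(Y\times\mathbb P^1,\Z_p(m+1))$ is the cup product with
$\pm c_1(\mathcal O(1))$, which is split injective by the projective bundle formula
\cite{gros}.

By Proposition~\ref{example}, every $W_r(k)$ is therefore a direct summand of
$H^i_\et(X',\hat\Z(n))$ for $X'=X\times E^{i-n-3}\times\G_m^n$. By
Lemma~\ref{alg} it is contained in $\im c^i$, so it is a direct summand of
$\im c^i$, and hence of $H^i_\et(X',\Z(n))$.
\endproof

For smooth $X$ and $i\leq n+1$, the group $H^i_\et(X,\Z(n))\{p\}$ is of cofinite
type, because $H^0(X,\Omega^n_{\log})$ is finite, see \cite[Prop.~4.2]{bosco}. This
leaves one degree, which for $n=1$ is that of the Brauer group:

\begin{question}
For smooth $X$, is $H^{n+2}_\et(X,\Z(n))\{p\}$ the direct sum of a divisible group
and a group of finite exponent?
\end{question}

\end{document}
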